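\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf The Kadec-Pe\l czy\'nski theorem in $L^0$ and the unconditional basic
sequence problem for random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Kadec and Pe\l czy\'nski, Aldous and Bastero, every infinite dimensional
closed subspace of $L^p$, $0<p<\infty$, contains some $\ell^q$. We settle the remaining case
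$p=0$, where there are no moments and the conclusion in this form is false. We show that a
closed subspace of $L^0$ either becomes a subspace of some $L^p$, $p>0$, after a change of
measure, or contains a basic sequence whose expansions converge absolutely at any prescribed
speed. The second alternative is characterized by limit random measures carried by $0$ and
$\infty$. We also prove that every linearly independent sequence of random variables has a
block sequence satisfying qualitative forms of L\'evy's maximal inequality and the contraction
principle. In particular, every infinite dimensional subspace of $L^0$ contains an
unconditional basic sequence.
\end{abstract}

\section{Introduction}

Let $L^0$ be the space of all real random variables on a probability space
$(\Omega,{\cal F},P)$, with the topology of convergence in probability. This topology is
given by the complete metric $\rho(X-Y)$, where
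$$
\rho(X)=\E\min(|X|,1).
$$
Kadec and Pe\l czy\'nski \cite{kape} showed that on a closed subspace of $L^p$ either
norm convergence coincides with convergence in probability, or the subspace contains an almost
disjoint sequence. For $p>2$ this produces a copy of $\ell^2$ or $\ell^p$ in every infinite
dimensional closed subspace. For $p<2$ the first case is much richer, and it is studied by
means of limit random measures \cite{ald,bero}. Berkes and Tichy \cite{beti} determined
in these terms when a weakly null, $p$-uniformly integrable sequence has a subsequence
equivalent to the unit vector basis of $\ell^2$; see \cite{bst1,bst2} for extensions.
Aldous \cite{ald2} proved that every infinite dimensional closed subspace of $L^1$ contains
some $\ell^q$. Bastero \cite{bas}, using the stability method of Krivine and Maurey \cite{krma},
obtained the same conclusion in $L^p$, $0<p<1$.

The dichotomy of \cite{kape} reduces questions about subspaces of a function space to
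questions about subspaces of $L^0$. In this paper we treat $L^0$ itself. Thus we ask what
structure can be found in a linear space of random variables about which nothing is assumed.
Such a space may have no nonzero continuous linear functional, and its only continuous
endomorphisms may be the scalars (Kalton and Roberts \cite{karo}). It need not have a tight
neighborhood of zero, so there is no normalization which would make the subsequence principle
of \cite{ald} applicable. No general theorem provides basic sequences either: Kalton
\cite{kal95} constructed a quasi-Banach space without any. Tam \cite{tam} found basic sequences
in a large class of quasi-normed spaces, but we are not aware of an earlier proof that every
infinite dimensional closed subspace of $L^0$ contains one.

To state the results, let $M=(M_n)$ be a sequence of numbers with $M_n\ge1$. Call a sequence
$(X_n)$ of nonzero random variables {\it $M$-absolute} if for every $\ve>0$ there is a
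$\delta>0$ such that, for all finitely supported real sequences $(a_n)$,
\begin{equation}\label{abs}
\rho\Big(\sum a_nX_n\Big)<\delta\quad\Longrightarrow\quad
\rho\Big(\sum M_n|a_nX_n|\Big)<\ve .
\end{equation}
For such a sequence, $\sum a_nX_n$ converges in probability if and only if
$\sum M_n|a_nX_n|<\infty$ a.s. Nonzero variables with disjoint supports are $M$-absolute for
every $M$, and (\ref{abs}) will be our substitute for almost disjointness.

Since our sequences need not be tight, we regard them as taking values in the one point
compactification $\R\cup\{\infty\}$. A sequence $(Y_n)$ is {\it determining}, with {\it limit
random measure} $\mu$, if for every $A$ with $P(A)>0$ the conditional law of $Y_n$ given $A$
converges weakly to $\E(\mu\mid A)$. Our first result is the following dichotomy.

\begin{theorem}\label{th1}
Let $H$ be an infinite dimensional closed subspace of $L^0$. Then exactly one of the following
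statements holds.

\smallskip\noindent
{\rm (i)} There exist $p>0$ and a probability measure $Q$ equivalent to $P$ such that
$H\subset L^p(Q)$ and, on $H$, convergence in probability is equivalent to convergence in $L^p(Q)$.

\smallskip\noindent
{\rm (ii)} For every $M$, the space $H$ contains an $M$-absolute sequence.

\smallskip\noindent
The second alternative holds if and only if for every $\ve>0$ there is a determining sequence in
$H$ whose limit random measure has the form
\begin{equation}\label{lrm}
\mu=(1-\pi)\,\delta_0+\pi\,\delta_\infty
\end{equation}
for a random variable $0\le\pi\le1$ with $0<\E\pi\le\ve$.
\end{theorem}

In case (i), Bastero's theorem shows that $H$ contains $\ell^q$ for some $0<q\le2$. Case (ii)
is the counterpart of the theorem of Bessaga, Pe\l czy\'nski and Rolewicz \cite{bpr} on nuclear
subspaces of non-normable Fr\'echet spaces. However, it cannot be reduced to the locally convex
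theory. The closed span of an i.i.d.\ symmetric sequence with logarithmic tails has no infinite
dimensional subspace which is locally convex or locally bounded (see the end of Section 4).
In particular, it contains no $\ell^q$.

Our second result is a principle of lacunarity requiring neither moments nor tightness.
Say that $(X_n)$ has the {\it L\'evy property} if for every $\ve>0$ there is a $\delta>0$ such
that, for all finitely supported $(a_n)$ and all numbers $|\theta_n|\le1$,
\begin{equation}\label{levy}
\rho\Big(\sum a_nX_n\Big)<\delta\quad\Longrightarrow\quad
\rho\Big(\max_m\Big|\sum_{n\le m}\theta_na_nX_n\Big|\Big)<\ve .
\end{equation}
Independent symmetric variables have this property, by L\'evy's inequality and the contraction
principle. So do $M$-absolute sequences. A sequence of nonzero variables with the L\'evy
property is an {\it unconditional basic sequence}: the maps
$\sum a_nX_n\mapsto\sum\theta_na_nX_n$ are equicontinuous, so that each element of the closed
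span has a unique expansion, which converges unconditionally. By (\ref{levy}) the expansion
also converges a.s. A {\it block sequence} of $(X_n)$ is a sequence of nontrivial linear
combinations of the $X_n$ over successive finite sets of indices.

\begin{theorem}\label{th2}
Every linearly independent sequence of random variables has a block sequence with the L\'evy
property. In particular, every infinite dimensional linear subspace of $L^0$, closed or not,
contains an unconditional basic sequence.
\end{theorem}

Blocks cannot be replaced by subsequences, as is shown by $1+r_n$, where $(r_n)$ is the
Rademacher sequence. Androulakis, Dilworth and Kalton \cite{adk} proved that an infinite
dimensional complete metric linear space contains either an unconditional basic sequence or a
hereditarily indecomposable subspace. By Theorem \ref{th2} the second possibility never occurs
in $L^0$. Combined with the argument of \cite{kape}, our result extends to all order continuous
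function spaces, with no convexity assumption.

\begin{corollary}\label{cor1}
Let $L$ be a linear space of measurable functions on a $\sigma$-finite measure space, complete
under an $F$-norm $\|\cdot\|$. Assume that $|f|\le|g|$, $g\in L$ imply $f\in L$ and
$\|f\|\le\|g\|$, and that $f_n\downarrow0$ a.e.\ implies $\|f_n\|\to0$. Then every infinite
dimensional closed subspace of $L$ contains an unconditional basic sequence.
\end{corollary}

The freedom to choose $M$ in Theorem \ref{th1} also identifies the minimal subspaces of $L^0$.

\begin{corollary}\label{cor2}
An infinite dimensional closed subspace of $L^0$ embeds isomorphically into each of its infinite
dimensional closed subspaces if and only if it is isomorphic to $\R^{\mathbb N}$ or to a subspace
of $\ell^q$ for some $0<q\le2$.
\end{corollary}

The main step of the proofs is contained in Lemmas \ref{split}--\ref{diffuse}. Adding far apart
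terms of determining sequences corresponds to convolving their limit random measures, an idea
that goes back to Aldous \cite{ald2}. We apply it to the measures (\ref{lrm}) and obtain
variables $X$ for which $\log|X|$ is spread over many scales. In a series of such variables,
whatever the coefficients, each term is with high probability either negligible or much larger
than all the earlier ones, so no cancellation takes place.

\section{Some lemmas}

We will often use that $\rho$ is subadditive, that $|X|\le|Y|$ implies $\rho(X)\le\rho(Y)$, and
that $P(|X|\ge1)\le\rho(X)$. Unless stated otherwise, convergence of random variables means
convergence in probability, and coefficient sequences are finitely supported. The bounded
subsets of $L^0$ are the tight ones. Thus a subspace is {\it locally bounded} if it has a
tight neighborhood of zero.

Call $(X_n)$ {\it separated}, with constant $\eta>0$, if
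\begin{equation}\label{sep}
\rho\Big(\sum a_nX_n\Big)\ge\eta\qquad\text{whenever }\ \max|a_n|\ge1 .
\end{equation}
It is enough to check this when $\max|a_n|=1$. If $(X_n)$ is separated and a sequence of sums
$\sum a_nX_n$ tends to zero, then so does every fixed multiple of it, and therefore
$\max|a_n|\to0$.

\begin{lemma}\label{pert}
Let $(X_n)$ have the L\'evy property and be separated with constant $\eta$. If
$\sum\rho(X_n-X_n')\le\eta/2$, then $(X_n')$ is separated and has the L\'evy property.
\end{lemma}

\pf If $\max|a_n|=1$, then $\rho(\sum a_nX_n')\ge\eta/2$, so $(X_n')$ is separated. Hence
$\sum a_nX_n'\to0$ implies $\max|a_n|\to0$. By dominated convergence we then have
$$
\rho\Big(\sum|a_n|\,|X_n-X_n'|\Big)\le\sum\rho\big(a_n(X_n-X_n')\big)\longrightarrow0,
$$
and (\ref{levy}) carries over from $(X_n)$ to $(X_n')$. \eop

The next lemma is due to Kalton and Shapiro \cite{kash}, building on \cite{kal74}. We include
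the proof of the form that we need.

\begin{lemma}\label{ks}
Let $H$ be a closed subspace of $L^0$ and let $Y_n\in H$, $\inf\rho(Y_n)>0$. Assume that $Y_n\to0$
in some Hausdorff vector topology on $H$ weaker than that of $L^0$. Then $(Y_n)$ has a
separated subsequence.
\end{lemma}

\pf Let $\tau$ be the $L^0$ topology on $H$, and let $\sigma$ be the supremum of all vector
topologies weaker than $\tau$ in which $Y_n\to0$. Then $\sigma$ is a Hausdorff vector topology
and $Y_n\to0$ in $\sigma$. Let $V_r$ be the $\sigma$-closure of $U_r=\{X\in H:\rho(X)\le r\}$
and put $\rho_*(X)=\inf\{r>0:X\in V_r\}$. The sets $V_r$ are balanced and
$V_r+V_s\subset V_{r+s}$. Thus $\rho_*$ is subadditive, $\sigma$-lower semicontinuous and at
most $\rho$, and it defines a vector topology $\alpha\subset\tau$. Every $\sigma$-closed
$\sigma$-neighborhood of zero contains some $U_r$, hence also $V_r$. Therefore $\sigma\subset\alpha$.

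Suppose that $\rho_*(Y_n)\to0$. Then $\alpha=\sigma$, so each $V_r$ is a $\sigma$-neighborhood
of zero. Given $X\in V_r$, we can choose successively $X_k\in U_{r2^{-k}}$, $k\ge0$, such that
$X-X_0-\dots-X_k\in V_{r2^{-k-1}}$. By completeness $\sum X_k$ converges in $\tau$ to an element
of $U_{2r}$, while it converges in $\sigma$ to $X$. Hence $\rho\le2\rho_*$, contrary to
$\inf\rho(Y_n)>0$.

Passing to a subsequence, we may thus assume $\rho_*(Y_n)\ge r>0$. Let $C\subset H$ be
$\tau$-compact and $\ve>0$. For large $n$ we have $\rho_*(X+tY_n)\ge\rho_*(X)-\ve$ for all
$X\in C$ and $|t|\le1$, since $\rho_*$ is $\tau$-continuous and $\sigma$-lower semicontinuous.
So there is a subsequence $(Z_k)$ with
$$
\rho_*\Big(\sum_{j\le k}a_jZ_j\Big)\ge\rho_*\Big(\sum_{j<k}a_jZ_j\Big)-r2^{-k-2}
\qquad(k\ge1,\ |a_j|\le1).
$$
If $S=\sum a_jZ_j$ and $\max|a_j|=|a_k|=1$, then $\rho_*$ is at most $\rho(S)+r/4$ on every
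partial sum of $S$. Hence $r\le\rho_*(a_kZ_k)\le2\rho(S)+r/2$, i.e.\ $\rho(S)\ge r/4$. \eop

We say that $(Y_n)$ {\it splits on} $A\in{\cal F}$, with {\it limit function} $\pi$, if
$$
P\big(A\cap\{1/K\le|Y_n|\le K\}\big)\longrightarrow0\qquad\text{for every }K>1
$$
and the indicators of $A\cap\{|Y_n|>1\}$ converge to $\pi$ weakly in $L^2$. Then $0\le\pi\le1$
and $\pi=0$ outside $A$. For $A=\Omega$ this means exactly that $(Y_n)$ is determining with the
limit random measure (\ref{lrm}). For a linear space $H\subset L^0$ put
$H_A=\{X\ind_A:X\in H\}$.

\begin{lemma}\label{split}
If $H_A$ is not locally bounded, then for every $\delta>0$ there is a sequence in $H$ which
splits on $A$ and whose limit function satisfies $0<\E\pi\le\delta$.
\end{lemma}

\pf The set of all $U\in H_A$ with $P(|U|>1)\le\delta$ is a neighborhood of zero, so it is not
tight. Hence there exist $\beta>0$ and elements $U_n$ of this set with
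$P(|U_n|>n^{2n})\ge\beta$, $n\ge2$. One of the $n$ disjoint intervals $(n^{2i},n^{2i+2}]$,
$0\le i<n$, contains $|U_n|$ with probability at most $1/n$. For this $i$ put $Y_n=n^{-2i-1}U_n$. Then
$$
P(1/n<|Y_n|\le n)\le1/n,\qquad \beta\le P(|Y_n|>1)\le\delta .
$$
Pass to a subsequence along which the indicators of $\{|Y_n|>1\}$ converge weakly in $L^2$, and
take elements of $H$ which agree with the $Y_n$ on $A$. \eop

In the following lemma the sequences need not be distinct, and nothing is assumed about the
$i$-th sequence outside $A_i$.

\begin{lemma}\label{super}
Let $H\subset L^0$ be a linear space, $\delta>0$, $K>1$ and $A_1\subset\dots\subset A_N$. Assume
that for each $i$ some sequence in $H$ splits on $A_i$ with limit function $\pi_i$, where
$\E\pi_i\le\delta$. Put $u=\prod_{i\le N}(1-\pi_i)$. Then there is an $X\in H$ such that
\begin{align}
&P(|X|>1)\ge1-\E u-2\delta,\label{s1}\\
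&P(t\le|X|\le Kt)\le\E(u\ind_{A_1^c})+4\delta\qquad\text{for all }t\ge1/K.\label{s2}
\end{align}
\end{lemma}

\pf We choose $R_1,Z_1,R_2,\dots,Z_N,R_{N+1}$ in this order. The numbers
$1\le R_1\le R_2\le\dots$ are taken so large that
\begin{equation}\label{s3}
P\Big(\sum_{j<i}|Z_j|>R_i-1\Big)\le\frac{\delta}{2(N+1)} .
\end{equation}
The variable $Z_i$ is a term of the $i$-th sequence, and we put $B_i=A_i\cap\{|Z_i|>1\}$. If
the index of this term is large enough, then $P(B_i)\le2\delta$ and
\begin{equation}\label{s4}
P\Big(A_i\cap\Big\{\frac1{2KN}\le|Z_i|\le(K+1)R_i\Big\}\Big)\le\frac{\delta}{2N}.
\end{equation}
By weak convergence we can also arrange that replacing the factor $1-\pi_i$ by $\ind_{B_i^c}$ in
$$
\E\Big(\ind_C\prod_{j<i}\ind_{B_j^c}\prod_{j\ge i}(1-\pi_j)\Big)
$$
changes this expectation by at most $\delta/N$, both for $C=\Omega$ and for $C=A_1^c$. Thus, with
$B=\bigcup B_i$,
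\begin{equation}\label{s5}
P(B^c)\le\E u+\delta,\qquad P(A_1^c\setminus B)\le\E(u\ind_{A_1^c})+\delta .
\end{equation}

Put $X=Z_1+\dots+Z_N$. Discard the events in (\ref{s3}) and (\ref{s4}), whose total probability
is at most $\delta$. On what remains of $A_1\setminus B$ we have $|X|<1/(2K)$. At a remaining
point of $B$, let $i$ be the largest index for which the point lies in $B_i$. For $j>i$ it lies in
$A_j\setminus B_j$, so $|Z_j|<1/(2KN)$. Also $|Z_i|>(K+1)R_i$. Using the bounds excluded in
(\ref{s3}) for $i$ and $i+1$, we get
$$
KR_i<|X|\le R_{i+1}.
$$
In particular $|X|>1$, and (\ref{s1}) follows from (\ref{s5}). An interval $[t,Kt]$ meets at most
one of the intervals $(KR_i,R_{i+1}]$. Hence for $t\ge1/K$ the event $\{t\le|X|\le Kt\}$ is covered
by the discarded events, by $A_1^c\setminus B$ and by a single $B_i$. This gives (\ref{s2}). \eop

Call a linear space $H\subset L^0$ {\it diffuse} if there is a $c>0$ such that for all $\delta>0$
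and $K>1$ some $X\in H$ satisfies
\begin{equation}\label{dif}
P(|X|>1)\ge c,\qquad \sup_{t\ge1/K}P(t\le|X|\le Kt)\le\delta .
\end{equation}

\begin{lemma}\label{diffuse}
A diffuse space contains, for every $M$, a separated $M$-absolute sequence.
\end{lemma}

\pf Put $\ve_n=c2^{-n}/6$. Having chosen $X_1,\dots,X_{n-1}$, take $R_n\ge2$ with
\begin{equation}\label{d1}
P\Big(\sum_{k<n}|X_k|>R_n\Big)\le\ve_n,
\end{equation}
and let $X_n$ satisfy (\ref{dif}) with $\delta=\ve_n$ and $K=2R_nM_n/\ve_n$. Let $S=\sum a_nX_n$,
where $\max|a_n|\le1$. We have
\begin{equation}\label{d2}
P\big(\ve_n/M_n\le|a_nX_n|\le2R_n\big)\le\ve_n .
\end{equation}
This is trivial if $a_n=0$, and otherwise it is (\ref{dif}) with $t=\ve_n/(M_n|a_n|)\ge1/K$.

Fix $m$ and discard the events in (\ref{d1}) and (\ref{d2}) for $n\ge m$. Their total probability
is at most $4\ve_m$. At a remaining point, each $n\ge m$ satisfies either $M_n|a_nX_n|<\ve_n$ or
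$|a_nX_n|>2R_n$. If the second case occurs, the last such $n$ gives
$$
|S|>2R_n-R_n-\sum_{k>n}\ve_k\ge1 .
$$
If it does not occur, then $\sum_{n\ge m}M_n|a_nX_n|\le2\ve_m$. Consequently
\begin{equation}\label{d3}
\rho\Big(\sum_{n\ge m}M_n|a_nX_n|\Big)\le P(|S|\ge1)+6\ve_m\le\rho(S)+c2^{-m}.
\end{equation}

If $m=1$ and $\max|a_n|=1$, the left side of (\ref{d3}) is at least $c$. Thus $(X_n)$ is separated
with constant $c/2$. Now let $S\to0$, with no restriction on the coefficients. Then
$\max|a_n|\to0$. So (\ref{d3}) eventually applies, and $\sum_{n<m}M_n|a_nX_n|\to0$ for each fixed $m$.
Hence $\limsup\rho(\sum M_n|a_nX_n|)\le c2^{-m}$ for all $m$, proving (\ref{abs}). \eop

The next two lemmas deal with locally bounded spaces. The first is a known case of Nikishin's
factorization theorem \cite{nik} (see also \cite{mau}), and we recall the short argument.

\begin{lemma}\label{nikishin}
A subspace $H$ of $L^0$ is locally bounded if and only if it satisfies {\rm (i)} of
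Theorem \ref{th1}. One can always take $p<1$.
\end{lemma}

\pf Clearly (i) implies local boundedness. Conversely, by the Aoki-Rolewicz theorem (see \cite{kpr}),
the topology of a locally bounded space $H$ is given by a homogeneous quasi-norm satisfying
$\|X+Y\|^r\le\|X\|^r+\|Y\|^r$ for some $0<r\le1$. Given $\ve>0$, choose $R$ such that
$P(|X|>R)\le\ve/2$ whenever $\|X\|\le1$. Take a maximal disjoint family of sets $B_i$ of positive
probability for which there are $X_i\in H$ with $\|X_i\|\le1$ and $P(B_i)^{1/r}|X_i|>R$ on $B_i$.
Each sum $\sum_{i\le n}\pm P(B_i)^{1/r}X_i$ lies in the unit ball. At each point of
$\bigcup_{i\le n}B_i$ its modulus exceeds $R$ for at least half of the choices of signs. Hence the
complement $A$ of $\bigcup B_i$ has $P(A)\ge1-\ve$. By maximality,
$$
P(A\cap\{|X|>t\})\le(R/t)^r\qquad(\|X\|\le1,\ t>0).
$$
Put $p=r/2$. Taking $\ve=2^{-k}$, we obtain sets $A_k$ with $P(A_k)\to1$ and constants $C_k\ge1$ such
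that $\E(|X|^p\ind_{A_k})\le C_k\|X\|^p$. The probability measure $Q$ with density proportional to
$\sum2^{-k}C_k^{-1}\ind_{A_k}$ has the required properties. \eop

We will use Bastero's theorem \cite{bas} in the following form: every infinite dimensional closed
subspace of $L^p$, $0<p<1$, contains a sequence equivalent to the unit vector basis of $\ell^q$
for some $p\le q\le2$.

\begin{lemma}\label{lb}
An infinite dimensional, closed, locally bounded subspace of $L^0$ contains a separated sequence
with the L\'evy property.
\end{lemma}

\pf By Lemma \ref{nikishin} and Bastero's theorem, the subspace contains a tight sequence $(X_n)$
such that $\sum a_nX_n\to0$ if and only if $\sum|a_n|^q\to0$. Every tight sequence has a determining
subsequence whose limit random measure $\mu$ is carried by $\R$ (see \cite{ald,bero}), so we may assume
that $(X_n)$ is of this kind. If $P(B)>0$ and $\varphi(t)=\int e^{itx}d\mu(x)$, then
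$$
\lim_{n\to\infty}\lim_{n'\to\infty}\E\big(e^{it(X_n-X_{n'})}\mid B\big)
=\lim_{n\to\infty}\E\big(e^{itX_n}\overline{\varphi(t)}\mid B\big)
=\E\big(|\varphi(t)|^2\mid B\big).
$$
Thus the iterated weak limit of the conditional laws of $X_n-X_{n'}$ given $B$ is a symmetric law $\nu_B$.

We construct differences $Y_k=X_{n_k}-X_{n_k'}$, where $n_1<n_1'<n_2<\dots$, and finitely valued
variables $d_k$ such that $\rho(Y_k-d_k)\le2^{-k}$ and
\begin{equation}\label{sym}
\sum_y\big|P(d_k=y\mid B)-P(d_k=-y\mid B)\big|\le2^{-k}
\end{equation}
for every atom $B$ of ${\cal F}_{k-1}=\sigma(d_1,\dots,d_{k-1})$ with $P(B)>0$. At step $k$, take an odd,
finitely valued step function $h$ which, for each of these finitely many atoms, is continuous
$\nu_B$-a.e.\ and satisfies $\int\min(|x-h(x)|,1)\,d\nu_B(x)<2^{-k}$. Then $d_k=h(Y_k)$ has the required
properties if $n_k$, and then $n_k'$, are large enough.

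We have $\sum a_kY_k\to0$ if and only if $\sum|a_k|^q\to0$. In particular $(Y_k)$ is separated. It remains
to show that $\sum|b_k|^q\to0$ implies $\max_m|\sum_{k\le m}b_kY_k|\to0$. As in Lemma \ref{pert},
$\sum|b_k|\,|Y_k-d_k|\to0$, so it suffices to prove this with $d_k$ in place of $Y_k$. By the Paley-Zygmund
inequality for random signs, for each $\lambda>0$,
\begin{equation}\label{pz}
P\Big(\sum b_k^2d_k^2>\lambda^2\Big)\le\frac{16}3\,\max_{\pm}
P\Big(\Big|\sum\pm b_kd_k\Big|>\frac\lambda2\Big)\longrightarrow0 .
\end{equation}
Put $\xi_k=b_kd_k$ if $\sum_{j\le k}b_j^2d_j^2\le\lambda^2$, and $\xi_k=0$ otherwise. Then
$\sum\xi_k^2\le\lambda^2$. On each atom of ${\cal F}_{k-1}$ the variable $\xi_k$ is an odd function of $d_k$
bounded by $\lambda$, so $|\E(\xi_k\mid{\cal F}_{k-1})|\le\lambda2^{-k}$ by (\ref{sym}). Doob's inequality
gives $\|\max_m|\sum_{k\le m}\xi_k|\,\|_2\le3\lambda$. Hence
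$$
\rho\Big(\max_m\Big|\sum_{k\le m}b_kd_k\Big|\Big)\le3\lambda+P\Big(\sum b_k^2d_k^2>\lambda^2\Big).
$$
Since $\lambda$ is arbitrary, (\ref{pz}) completes the proof. \eop

\section{Proof of Theorem \ref{th1}}

By Lemma \ref{nikishin}, statement (i) means that $H$ is locally bounded. In this case (ii) fails
for $M_n=n$. Indeed, any sequence of nonzero elements can be normalized to $\|X_n\|_{L^p(Q)}=1$, and
then $X_n/n\to0$, while $M_n|X_n/n|$ does not tend to zero.

If $H$ is not locally bounded, Lemma \ref{split} gives sequences satisfying (\ref{lrm}) for every $\ve$.
Conversely, such a sequence is not tight and lies eventually in $\{\rho<2\ve\}$. If these sequences
exist for all $\ve$, then no neighborhood of zero in $H$ is tight.

It remains to construct, for given $M$, an $M$-absolute sequence in a closed subspace $H$ which is
not locally bounded. Call $D\in{\cal F}$ {\it essential} if there is a sequence $Y_n\in H$ with
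$Y_n\ind_{D^c}\to0$ and $\inf\rho(Y_n)>0$. We distinguish three cases.

\medskip\noindent
{\it Case 1: there is a $c>0$ such that every essential set has probability at least $c$.}

Let $0<\delta<c/8$ and $K>1$. By Lemma \ref{split} there is a sequence $(Y_n)$ in $H$ which splits on
$\Omega$, with $0<\E\pi\le\delta$. It tends to zero on $\{\pi=0\}$, whereas $\rho(Y_n)\to\E\pi>0$. Thus
$\{\pi>0\}$ is essential, and $\E(1-\pi)^N\le1-3c/4$ for large $N$. Apply Lemma \ref{super} to $N$ copies
of $(Y_n)$, with $A_1=\dots=A_N=\Omega$. We obtain an $X\in H$ with
$$
P(|X|>1)\ge c/2,\qquad\sup_{t\ge1/K}P(t\le|X|\le Kt)\le4\delta .
$$
Hence $H$ is diffuse, and Lemma \ref{diffuse} applies.

\medskip\noindent
{\it Case 2: $H$ contains nonzero variables $X$ with $P(X\ne0)$ arbitrarily small.}

Choose nonzero $X_n\in H$ with $P(X_{n+1}\ne0)\le P(X_n\ne0)/4$. For each $n$ there is a set of positive
probability on which $X_n\ne0$ and all later terms vanish. Considering these sets one after the other,
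we see that $\sum a_nX_n\to0$ forces each fixed coefficient to tend to zero. Also
$$
\rho\Big(\sum_{n\ge m}M_n|a_nX_n|\Big)\le\sum_{n\ge m}4^{1-n}
$$
for all coefficients. Thus $(X_n)$ is $M$-absolute. We note for later use that every series
$\sum a_nX_n$ converges, so the closed span of $(X_n)$ is isomorphic to $\R^{\mathbb N}$.

\medskip\noindent
{\it Case 3: there are essential sets of arbitrarily small probability, and there is a $c>0$ such that
$P(X\ne0)\ge c$ for all nonzero $X\in H$.}

Here we use a triangular construction in the spirit of \cite{bpr}, with Lemma \ref{ks} replacing the
Hahn-Banach theorem. If $P(D)<c$, then convergence in probability on $D^c$ defines a Hausdorff vector
topology on $H$. Put $\eta_0=c$. By Lemma \ref{ks} we can choose successively, for $j\ge1$, a set $D_j$,
a number $\eta_j>0$ and a sequence $(Y^j_n)_{n\ge1}$ in $H$, separated with constant $\eta_j$, such that
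$$
P(D_j)\le\eta_{j-1}/8,\qquad\eta_j\le\eta_{j-1}/2,\qquad Y^j_n\ind_{D_j^c}\to0\quad(n\to\infty).
$$
In particular,
\begin{equation}\label{c0}
P\Big(\bigcup_{i>j}D_i\Big)\le\eta_j/4\qquad(j\ge0).
\end{equation}
Put $\beta_k=2^{-k-3}\eta_k$, so that $\sum_{k\ge j}2\beta_k\le\eta_j/4$ for $j\ge1$. We define
$$
X_k=Z_{k,1}+\dots+Z_{k,k},\qquad Z_{k,j}=t_{k,j}Y^j_{n(k,j)},
$$
by induction on $k$. For fixed $k$ we choose $t_{k,1}=1$, $n(k,1)$, $t_{k,2}$, $n(k,2),\dots$ in this
order. The number $t_{k,j}\ge1$ is taken so large that
\begin{equation}\label{c1}
\rho\Big(M_k\,t_{k,j}^{-1}\sum_{i<j}|Z_{k,i}|\Big)\le\beta_k .
\end{equation}
Then $n(k,j)$ is taken larger than all indices used so far in the $j$-th sequence, and so large that
\begin{equation}\label{c2}
\rho\big(M_kZ_{k,j}\ind_{D_j^c}\big)\le\beta_k/k .
\end{equation}

Fix $j\ge1$ and let $S=\sum_{k\ge j}a_kX_k$, where $\max_{k\ge j}|a_k|t_{k,j}\le1$. Then $|a_k|\le1$.
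Estimate the terms $a_kZ_{k,i}$ with $i<j$ by (\ref{c1}), and those with $i>j$ by (\ref{c0}) and
(\ref{c2}). This gives
\begin{equation}\label{c3}
\rho\Big(S-\sum_{k\ge j}a_kZ_{k,j}\Big)\le\frac{\eta_j}4+\sum_{k\ge j}2\beta_k\le\frac{\eta_j}2 .
\end{equation}
If we discard $D_j$ as well and apply (\ref{c2}) also for $i=j$, the same estimate gives
\begin{equation}\label{c4}
\rho\Big(\sum_{k\ge j}M_k|a_kX_k|\Big)\le\frac{\eta_{j-1}}4+\sum_{k\ge j}2\beta_k\le\frac{\eta_{j-1}}2 .
\end{equation}
If $\max_{k\ge j}|a_k|t_{k,j}=1$, then $\rho(\sum_{k\ge j}a_kZ_{k,j})\ge\eta_j$, because the $j$-th
sequence is separated. By (\ref{c3}) we then have $\rho(S)\ge\eta_j/2$. Therefore, for arbitrary coefficients,
\begin{equation}\label{c5}
\rho\Big(\sum_{k\ge j}a_kX_k\Big)<\eta_j/2\quad\Longrightarrow\quad\max_{k\ge j}|a_k|t_{k,j}<1 .
\end{equation}

For $j=1$ this shows that $(X_k)$ is separated. Now let $\sum a_kX_k\to0$ and fix $j$. Since
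$\max|a_k|\to0$, we have $\sum_{k<j}M_k|a_kX_k|\to0$ and hence $\sum_{k\ge j}a_kX_k\to0$. By (\ref{c5}),
the bound (\ref{c4}) eventually applies. Thus $\limsup\rho(\sum M_k|a_kX_k|)\le\eta_{j-1}/2$ for every $j$,
and $(X_k)$ is $M$-absolute.

\medskip
The three cases cover all possibilities, so Theorem \ref{th1} is proved. \eop

\section{Proof of Theorem \ref{th2} and of the corollaries}

For closed subspaces, a sequence with the L\'evy property is already provided by Theorem \ref{th1} and
Lemma \ref{lb}. The sequences of Case 2, however, are not stable under perturbation. To obtain block
sequences we will therefore work on subsets of $\Omega$ and use exhaustion.

\begin{lemma}\label{nowhere}
Let $H\subset L^0$ be a linear space such that $H_A$ is not locally bounded for any $A$ with $P(A)>0$.
Then $H$ is diffuse.
\end{lemma}

\pf Fix $0<\delta<1/6$. Call $D\in{\cal F}$ {\it covered} if for every $\ve>0$ there is a finite system of
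sets and sequences as in Lemma \ref{super} such that $A_1\supset D^c$ and $\E(u\ind_D)<\ve$. The empty set
is covered (use the zero sequence on $\Omega$), and so is the union of an increasing sequence of covered
sets. Hence there is a covered set $D$ which is maximal up to null sets.

Suppose that $P(D)<1$. By Lemma \ref{split}, some sequence in $H$ splits on $D^c$ with $0<\E\pi\le\delta$.
Place $n$ copies of this sequence, each with the set $D^c$, in front of a system for $D$. The sets are
still increasing, and $u$ is replaced by $(1-\pi)^nu$. Taking $n$ large, we see that $D\cup\{\pi>0\}$ is
covered, a contradiction.

Thus there is a system with $\E u<\delta$. For every $K>1$, Lemma \ref{super} gives an $X\in H$ with
$P(|X|>1)\ge1-3\delta\ge1/2$ and $P(t\le|X|\le Kt)\le5\delta$ for all $t\ge1/K$. \eop

Say that $(X_n)$ has the L\'evy property {\it on} $A$ if $(X_n\ind_A)$ satisfies (\ref{levy}); some or all
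of these variables may be zero. This property passes to block sequences. If it holds on $A$ and on $A'$,
then it holds on $A\cup A'$.

\begin{lemma}\label{local}
Let $(X_n)$ be linearly independent and $P(A)>0$. Then some block sequence of $(X_n)$ has the L\'evy
property on a set $A'\subset A$ with $P(A')>0$.
\end{lemma}

\pf Let $H$ be the linear span of $(X_n)$. Suppose first that $H_{A'}$ has finite dimension $d$ for some
$A'\subset A$ with $P(A')>0$. Then any $d+1$ terms have a nontrivial combination vanishing on $A'$, and the
assertion is clear. So we assume that all these spaces are infinite dimensional.

If one of them is locally bounded, so is its closure, and we apply Lemma \ref{lb}. Otherwise we take $A'=A$
and apply Lemmas \ref{nowhere} and \ref{diffuse} on the probability space $(A,P(\cdot\mid A))$. In both
cases the closure $G$ of $H_{A'}$ contains a sequence $(U_n)$ which has the L\'evy property and is separated,
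say with constant $\eta$.

The closed span $G_m$ of $\{X_n\ind_{A'}:n\ge m\}$ has finite codimension in $G$. Hence it contains finite
combinations of arbitrarily late $U_n$ whose largest coefficient has modulus $1$. We can thus choose
inductively integers $m_1<m_2<\dots$, successive blocks $V_k\in G_{m_k}$ of $(U_n)$ normalized in this way,
and combinations $Y_k$ of $\{X_n:m_k\le n<m_{k+1}\}$ with $\rho(V_k-Y_k\ind_{A'})\le\eta2^{-k-1}$. The
sequence $(V_k)$ has the L\'evy property and is separated with constant $\eta$. By Lemma \ref{pert}, $(Y_k)$
is the required block sequence. \eop

\noindent{\it Proof of Theorem \ref{th2}.} Let ${\bf X}^1$ be the given sequence and $A_1=\emptyset$. Suppose
that ${\bf X}^j$ has the L\'evy property on $A_j$. Let $s_j$ be the supremum of $P(A)$ over all sets $A$ on which
some block sequence of ${\bf X}^j$ has the L\'evy property. Choose a block sequence ${\bf X}^{j+1}$ of ${\bf X}^j$
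with the L\'evy property on a set $A_{j+1}\supset A_j$ such that $P(A_{j+1})\ge s_j-1/j$. By diagonalization
we get a block sequence $(Y_k)$ of ${\bf X}^1$ such that $(Y_k)_{k\ge j}$ is a block sequence of ${\bf X}^j$ for
each $j$.

We claim that $P(A_j)\to1$. Otherwise, by Lemma \ref{local}, some block sequence of $(Y_k)$ has the L\'evy
property on a set $A'$ of positive probability disjoint from all the $A_j$. For each $j$, a tail of this
sequence is a block sequence of ${\bf X}^j$ with the L\'evy property on $A_j\cup A'$. Hence
$P(A_{j+1})\ge P(A_j)+P(A')-1/j$ for all $j$, which is impossible.

Next we show that the closed spans of the tails of $(Y_k)$ have only zero in common. If $Z$ lies in all of
them, then there are combinations $U_i$ of the $Y_k$ over successive sets of indices with $U_i\to Z$. Thus
$U_i-U_{i+1}\to0$. The L\'evy property of $(Y_k)_{k\ge j}$ on $A_j$ gives $U_i\ind_{A_j}\to0$ for each $j$, so
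$Z=0$ a.s.

Passing to a subsequence, we may therefore assume that no $Y_k$ lies in the closed span of the later terms.
The tail $(Y_k)_{k\ge j}$ still has the L\'evy property on $A_j$. On the linear span of $(Y_k)$ the first
coefficient functional has a kernel which is not dense, so it is continuous. Subtracting the first term and
repeating the argument, we see that all coefficient functionals are continuous.

Now let $\sum a_kY_k\to0$ and fix $j$. Then $\sum_{k<j}|a_kY_k|\to0$ and hence $\sum_{k\ge j}a_kY_k\to0$.
It follows that, uniformly in $|\theta_k|\le1$,
$$
\limsup\rho\Big(\max_m\Big|\sum_{k\le m}\theta_ka_kY_k\Big|\Big)\le P(A_j^c).
$$
Letting $j\to\infty$ we get (\ref{levy}). \eop

\noindent{\it Proof of Corollary \ref{cor1}.} Replace the measure by an equivalent probability measure $P$.
If $\sum\|f_n\|<\infty$, then $\sum|f_n|$ converges in $L$. Its sum dominates all partial sums, since the
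positive cone is closed, and so $f_n\to0$ a.s. Thus the inclusion $L\subset L^0$ is continuous. If the two
topologies agree on the given subspace, Theorem \ref{th2} applies.

Otherwise the subspace contains $f_n$ with $\|f_n\|\ge c>0$ and $f_n\to0$ in probability, and we argue as in
\cite{kape}. Choose $t_n>0$ so that $w=\sum t_n|f_n|\in L$. Then $P(|f_n|>sw)\to0$ for each $s>0$. By order
continuity, $\|f\ind_B\|\to0$ as $P(B)\to0$ for each $f\in L$. Hence, after passing to a subsequence, there
are $s_n>0$ such that the sets $B_n=\{|f_n|>s_nw\}$ and the disjointly supported functions
$$
g_n=f_n\ind_{B_n\setminus\bigcup_{k>n}B_k}
$$
satisfy $\sum\|f_n-g_n\|\le c/4$. We have $\|\sum\theta_na_ng_n\|\le\|\sum a_ng_n\|$ for $|\theta_n|\le1$, and
$\|\sum a_ng_n\|\ge3c/4$ if $\max|a_n|\ge1$. The proof of Lemma \ref{pert}, with $\|\cdot\|$ in place of $\rho$,
shows that $(f_n)$ is an unconditional basic sequence. \eop

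\noindent{\it Proof of Corollary \ref{cor2}.} It is classical that every infinite dimensional closed subspace
of $\R^{\mathbb N}$ is isomorphic to $\R^{\mathbb N}$, and that every infinite dimensional closed subspace of
$\ell^q$ contains $\ell^q$. This gives sufficiency.

Conversely, let $H$ embed into each of its infinite dimensional closed subspaces. If $H$ is locally bounded,
it contains some $\ell^q$, $q\le2$, and so embeds into it. If $H$ is as in Case 2 of Section 3, it contains
$\R^{\mathbb N}$ and so is isomorphic to it. It remains to exclude the possibility that (ii) holds and
$P(X\ne0)\ge c>0$ for all nonzero $X\in H$.

Let $F_n\subset H$ be a subspace of dimension $n$. For nonzero $X\in F_n$, the function $\rho(tX)$ is
continuous and nondecreasing in $t>0$ and tends to $P(X\ne0)$. By compactness of the unit sphere of $F_n$
we can choose $1\le M_1\le M_2\le\dots$ such that
\begin{equation}\label{min}
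X\in F_n,\quad\rho(X)\ge1/n\quad\Longrightarrow\quad\rho(M_nX)\ge c/2 .
\end{equation}
Let $(X_n)$ be an $M$-absolute sequence in $H$, and let $T$ be an isomorphic embedding of $H$ into its closed
span. For $n>1/c$ there is a $V_n\in F_n$ with $\rho(V_n)=1/n$ such that the first $n-1$ coefficients of $TV_n$
vanish. We have $TV_n\to0$. Applying (\ref{abs}) to the partial sums of the expansion of $TV_n$, we get
$M_nTV_n\to0$. Hence $M_nV_n\to0$, contrary to (\ref{min}). \eop

We finally verify the example mentioned after Theorem \ref{th1}. Let $(X_n)$ be i.i.d.\ and symmetric, with
$P(|X_1|>t)=1/\log t$ for $t\ge e$. Then $\E\min(t^2X_1^2,1)$ is comparable to the subadditive function
$\phi(t)=1/\log(e+1/|t|)$, where $\phi(0)=0$. By the classical convergence criteria for independent symmetric
summands, the closed span of $(X_n)$ is the Orlicz sequence space with the $F$-norm $\Phi(a)=\sum\phi(a_n)$.
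Note that $\phi(t/s)\ge\phi(t)/(1+\log s)$ for $s\ge1$.

Given $0<\delta<1$ and $m\ge1$, every infinite dimensional subspace contains $y_1,\dots,y_m$ with
$\Phi(y_k)=\delta$ which are disjointly supported up to errors of arbitrarily small $F$-norm. For any fixed
$0<r\le1$ we can thus arrange that
$$
\Phi\Big(m^{-1/r}\sum_{k\le m}y_k\Big)\ge\frac{m\delta}{2(1+r^{-1}\log m)},
$$
and the right side tends to infinity with $m$. In a locally convex or locally bounded subspace the left side
would be at most $1$ for suitable $r$ and $\delta$. Hence no infinite dimensional subspace is of either kind.

\begin{thebibliography}{99}

\bibitem{ald} D.~J. Aldous, Limit theorems for subsequences of arbitrarily-dependent sequences of random
variables. {\it Z. Wahrsch. Verw. Gebiete} {\bf 40} (1977), 59--82.

\bibitem{ald2} D.~J. Aldous, Subspaces of $L^1$, via random measures. {\it Trans. Amer. Math. Soc.}
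{\bf 267} (1981), 445--463.

\bibitem{adk} G. Androulakis, S.~J. Dilworth and N.~J. Kalton, A new approach to the Ramsey-type games and
the Gowers dichotomy in $F$-spaces. arXiv:0806.0058.

\bibitem{bas} J. Bastero, $\ell^q$-subspaces of stable $p$-Banach spaces, $0<p\le1$. {\it Arch. Math.}
{\bf 40} (1983), 538--544.

\bibitem{bero} I. Berkes and H.~P. Rosenthal, Almost exchangeable sequences of random variables.
{\it Z. Wahrsch. Verw. Gebiete} {\bf 70} (1985), 473--507.

\bibitem{bst1} I. Berkes, E. Stefanescu and R. Tichy, A Marcinkiewicz-Zygmund inequality and the
Kadec-Pe\l czy\'nski theorem in Orlicz spaces. arXiv:2506.04025.

\bibitem{bst2} I. Berkes, E. Stefanescu and R. Tichy, Lacunary series, nonlinear functionals and Banach space
structure. arXiv:2606.07055.

\bibitem{beti} I. Berkes and R. Tichy, The Kadec-Pe\l czy\'nski theorem in $L^p$, $1\le p<2$. arXiv:1506.07453.

\bibitem{bpr} C. Bessaga, A. Pe\l czy\'nski and S. Rolewicz, On diametral approximative dimension and linear
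homogeneity of $F$-spaces. {\it Bull. Acad. Polon. Sci.} {\bf 9} (1961), 677--683.

\bibitem{kape} M.~I. Kadec and A. Pe\l czy\'nski, Bases, lacunary sequences and complemented subspaces in the
spaces $L_p$. {\it Studia Math.} {\bf 21} (1962), 161--176.

\bibitem{kal74} N.~J. Kalton, Basic sequences in $F$-spaces and their applications. {\it Proc. Edinburgh Math.
Soc.} {\bf 19} (1974), 151--167.

\bibitem{kal95} N.~J. Kalton, The basic sequence problem. {\it Studia Math.} {\bf 116} (1995), 167--187.

\bibitem{kpr} N.~J. Kalton, N.~T. Peck and J.~W. Roberts, {\it An $F$-space sampler}. Cambridge University
Press, 1984.

\bibitem{karo} N.~J. Kalton and J.~W. Roberts, A rigid subspace of $L_0$. {\it Trans. Amer. Math. Soc.}
{\bf 266} (1981), 645--654.

\bibitem{kash} N.~J. Kalton and J.~H. Shapiro, Bases and basic sequences in $F$-spaces. {\it Studia Math.}
{\bf 56} (1976), 47--61.

\bibitem{krma} J.-L. Krivine and B. Maurey, Espaces de Banach stables. {\it Israel J. Math.} {\bf 39} (1981),
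273--295.

\bibitem{mau} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les
espaces $L^p$. {\it Ast\'erisque} {\bf 11} (1974).

\bibitem{nik} E.~M. Nikishin, Resonance theorems and superlinear operators. {\it Russian Math. Surveys}
{\bf 25} (1970), no.~6, 125--187.

\bibitem{tam} S.-C. Tam, The basic sequence problem for quasi-normed spaces. {\it Arch. Math.} {\bf 62} (1994),
69--72.

\end{thebibliography}
\end{document}
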